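# Singular points of Poisson–Nernst–Planck systems with multispecies ions: three-dimensional case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Poisson–Nernst–Planck (PNP) system, whose steady states are the solutions of the charge conserving Poisson–Boltzmann equation. The domain is a smooth bounded region of $\mathbb R^3$ with blocking walls and a Stern layer. The number of species, the valences and the diffusivities are arbitrary. We prove a Harnack type inequality up to the boundary: if a weighted mass of the ions is small at one time and one length scale, then the concentrations are bounded pointwise both before and after that time. Consequently, the singular points at a blow-up time are characterized by the final concentration alone, with no assumption on the blow-up rate. Moreover, at each time the supremum of the concentrations is bounded by a single exponential of their critical $L^{3/2}$ norm at that same time. Whether singular points exist remains open.

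## 1. Introduction

Physiological solutions are mixtures. Ions such as $\mathrm{Na^+}$, $\mathrm{Ca^{2+}}$ and $\mathrm{Cl^-}$ differ in valence and in diffusivity, and a mixture of three or more species need not behave like a binary salt. Lee, Lee, Hyon, Lin and Liu [12] showed this for one-dimensional boundary layers of the charge conserving Poisson–Boltzmann (CCPB) equation, and proposed higher dimensional domains as a next problem. Stationary layers in such domains were later analyzed by Lyu and Lin [15]. Here we consider the evolution which is supposed to produce these states.

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary and outer normal $\nu$. For $N$ species with valences $z_i\in\mathbb R$ and diffusivities $D_i>0$, the PNP system is

$$
\partial_tc_i=D_i\,\mathrm{div}(\nabla c_i+z_ic_i\nabla\phi),\qquad -\epsilon^2\Delta\phi=\rho:=\sum_{i=1}^Nz_ic_i\qquad\text{in }\Omega. \tag{1.1}
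$$

The walls block the ions, and the potential satisfies a Robin condition as in [12]:

$$
\partial_\nu c_i+z_ic_i\partial_\nu\phi=0,\qquad \phi+\eta\,\partial_\nu\phi=W\qquad\text{on }\partial\Omega. \tag{1.2}
$$

Here $W$ is a smooth, time independent applied potential, and the constant $\eta>0$ measures the thickness of the Stern layer. Replacing $c_i$ by $\epsilon^{-2}c_i$, we assume $\epsilon=1$ hereafter. The masses $m_i=\int_\Omega c_i$ are conserved. The steady states are $c_i=m_ie^{-z_i\phi}/\int_\Omega e^{-z_i\phi}$, where $\phi$ solves the CCPB equation

$$
-\Delta\phi=\sum_{i=1}^N\frac{z_im_i\,e^{-z_i\phi}}{\int_\Omega e^{-z_i\phi}}. \tag{1.3}
$$

Throughout, a *solution* is a positive solution of (1.1)–(1.2) which is smooth on $\overline\Omega\times[0,T)$. We write $c=\sum_ic_i$, and $B_r(x)$ for the set of points of $\overline\Omega$ at distance at most $r$ from $x$.

### 1.1. Regularity of the PNP system

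Solutions exist locally in time and continue as long as $c$ is bounded. In two dimensions they are global and converge to equilibrium [3, 5]. In three dimensions there are global weak solutions [2]. Global smoothness for large data is known for two species, and for many species with equal diffusivities and equal $|z_i|$; see F.-N. Lee [13], and Constantin, Ignatova and Lee [6] for Dirichlet conditions. These proofs rest on a cancellation in the $L^2$ estimate which is absent for a general mixture, and the general case is open.

The difficulty is one of scaling. The system is invariant under $c_i\mapsto r^2c_i(rx,r^2t)$, so the critical Lebesgue space is $L^{3/2}$, while mass and free energy are supercritical. For arbitrary mixtures, the closest earlier result is the criterion of [6], proved there for Dirichlet conditions: the solution continues past $T$ if $\int_0^T\|\rho\|_{L^2}^4\,dt<\infty$.

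For the Navier–Stokes equations, the corresponding endpoint theory is due to Escauriaza, Seregin and Šverák [8] and Seregin [18]. Tao [20] obtained a triple logarithmic blow-up rate of the critical norm along a sequence of times. Barker and Prange [1] obtained a logarithmic rate under a Type I assumption. For the attractive Keller–Segel system, Souplet and Winkler [19] bounded the final profile from below by a multiple of $|x|^{-2}$ for a class of radial solutions. Our results need neither symmetry nor a Type I assumption.

### 1.2. The main results

For $x_0\in\overline\Omega$ and $r>0$, define the scale invariant weighted mass

$$
\Theta(x_0,t,r)=r^{1/2}\int_\Omega\frac{c(x,t)}{(r^2+|x-x_0|^2)^{3/4}}\,dx. \tag{1.4}
$$

It is comparable to $\sum_{j\ge0}2^{-j/2}R_j^{-1}\int_{B_{R_j}(x_0)}c$, where $R_j=2^jr$. Physically, $R^{-1}\int_{B_R}c$ is of the order of $(R/\lambda)^2$, where $\lambda$ is the Debye length of the mean concentration in $B_R$.

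Let $\phi_0$ be the harmonic function with $\phi_0+\eta\partial_\nu\phi_0=W$, and set

$$
\Lambda=1+\|\nabla\phi_0\|_{L^\infty(\Omega)}+\sup_{0\le t<T}\|\partial_\nu\phi(t)\|_{L^4(\partial\Omega)}.
$$

By (a) below, $\Lambda$ is bounded in terms of $W$ and the initial free energy. Unless stated otherwise, constants depend only on $\Omega$, $\eta$, $N$, the $z_i$ and the $D_i$.

**Theorem 1.1.** *There are positive constants $\Theta_*,\kappa,\delta_0,C$ with the following property. Put $r_0=\delta_0^2\Lambda^{-2}$. If $x_0\in\overline\Omega$, $0<r\le r_0$, $r^2\le t_0<T$ and*

$$
\Theta(x_0,t_0,r)\le\Theta_*,
$$

*then*

$$
c(x,t)\le\frac{C\,\Theta(x_0,t_0,r)}{r^2}\qquad\text{for }x\in B_{r/2}(x_0),\quad |t-t_0|\le\frac{\kappa r^2}2,\quad t<T. \tag{1.5}
$$

The hypothesis is a single linear inequality on $c(\cdot,t_0)$. It involves no derivative, no other time and no smaller scale. A priori, it allows the ions to be concentrated in an arbitrarily small subset of $B_r(x_0)$.

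Now let $T<\infty$. We call $x_0\in\overline\Omega$ a *singular point* if $c$ is unbounded on $B_r(x_0)\times[T-r^2,T)$ for every small $r$. By compactness, $c$ is bounded if there is no singular point. The weak $L^1$ limit $c^T=\lim_{t\uparrow T}c(t)$ always exists (Section 4), and we define $\Theta(x_0,T,r)$ by (1.4) with $c^T$.

**Theorem 1.2.** *Let $T<\infty$ and $r_1=\min\{r_0,\sqrt{T/2}\}$. For $x_0\in\overline\Omega$, the following are equivalent:*

1. *$x_0$ is a singular point;*
2. *$\Theta(x_0,T,r)\ge\Theta_*$ for every $r\in(0,r_1]$;*
3. *$\limsup_{r\downarrow0}\Theta(x_0,T,r)>0$.*

*At a singular point, moreover,*

$$
\int_\Omega\frac{c^T(x)}{|x-x_0|}\,dx=\infty\qquad\text{and}\qquad c^T\notin L^{3/2}(B_R(x_0))\ \text{ for every }R>0. \tag{1.6}
$$

Thus a singularity must be visible in the final profile at every scale.

**Theorem 1.3.**

(i) *For $0<t<T$,*

$$
\|c(t)\|_{L^\infty}\le C\max\{r_0^{-2},t^{-1}\}\,\exp\Big(C\int_\Omega c(x,t)^{3/2}dx\Big).
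$$

(ii) *There is a constant $b>0$ such that, for every singular point $x_0$ and every $R>0$,*

$$
\liminf_{t\uparrow T}\frac1{|\log(T-t)|}\int_{B_R(x_0)}c(x,t)^{3/2}dx\ge b.
$$

(iii) *If a maximal solution is bounded in $L^{3/2}(\Omega)$, then it is global and converges uniformly, as $t\to\infty$, to the CCPB state (1.3).*

**Remark 1.4.** The rate in (ii) is the one that a backward self-similar solution with profile decaying like $|x|^{-2}$ would have. We do not prove that singular points exist, nor that they do not. The case $\eta=0$ is not covered.

The proof has two steps. First, a weighted entropy inequality shows that the mass controls its own flux, in both directions of time. Second, comparison with the heat equation shows that $\Theta$ contracts from one scale to the next at a fixed time.

Several ingredients are borrowed. Smoothing by entropy goes back to Nash [16], and the coercive term $\int\rho^2$ in the entropy balance is standard [2, 6]. The Robin boundary term is estimated with the same pairing of exponents as in [13]. Iteration over scales is the method of Caffarelli, Kohn and Nirenberg [4]. The point selection in Section 3 is a standard device (cf. [17]), and counting scales to obtain a logarithm is as in [1].

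Two facts are used repeatedly.

**(a)** The free energy

$$
F=\sum_i\int_\Omega c_i\log c_i+\frac12\int_\Omega|\nabla\phi|^2+\frac1{2\eta}\int_{\partial\Omega}\phi^2
$$

has first variation $\log c_i+1+z_i\phi$ with respect to $c_i$. Hence (cf. [3, 13])

$$
\frac{dF}{dt}=-\mathcal D,\qquad\mathcal D=\sum_iD_i\int_\Omega c_i|\nabla(\log c_i+z_i\phi)|^2. \tag{1.7}
$$

It follows that $\int_0^T\mathcal D\,dt<\infty$, and that $\int c_i|\log c_i|$ and $\|\phi\|_{H^1}$ are bounded in time. Since $\partial_\nu\phi=(W-\phi)/\eta$ and the trace maps $H^1(\Omega)$ to $L^4(\partial\Omega)$, we get the stated bound on $\Lambda$.

**(b)** By the Green function bound (A2) of the Appendix,

$$
|\nabla\phi(x,t)|\le\Lambda+C\int_\Omega\frac{|\rho(x',t)|}{|x-x'|^2}\,dx'. \tag{1.8}
$$

Section 2 contains the entropy estimate. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 in Section 4. Section 5 is the conclusion, and the Appendix lists the linear estimates that we use.

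## 2. A weighted entropy estimate

Fix $x_0\in\overline\Omega$, a time $t_0$, and numbers $0<r\le\Lambda^{-2}$ and $0<\mu\le1$. On $\Omega_r=(\Omega-x_0)/r$, put

$$
u_i(y,s)=\frac{r^2}\mu\,c_i(x_0+ry,t_0+r^2s),\qquad\psi(y,s)=\phi(x_0+ry,t_0+r^2s).
$$

Set $u=\sum_iu_i$ and $q=\sum_iz_iu_i$. Then

$$
\partial_su_i=D_i\,\mathrm{div}(\nabla u_i+z_iu_i\nabla\psi),\qquad-\Delta\psi=\mu q, \tag{2.1}
$$

with zero flux on $\partial\Omega_r$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and

$$
m(s)=\int_{\Omega_r}\langle y\rangle^{-3/2}u\,dy=\frac{\Theta(x_0,t_0+r^2s,r)}\mu,\qquad\delta=\mu^{1/2}+\Lambda r^{1/2}\le2.
$$

By scaling and (1.8),

$$
\|\partial_\nu\psi\|_{L^4(\partial\Omega_r)}\le\delta,\qquad|\nabla\psi(y)|\le\delta+C\mu\int_{\Omega_r}\frac{|q(y')|}{|y-y'|^2}\,dy'. \tag{2.2}
$$

In this section, integrals and norms are over $\Omega_r$ unless indicated, and no constant depends on $x_0$, $t_0$, $r$ or $\mu$.

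**Theorem 2.1.** *Suppose that $m(s)\le1$ on a compact interval $J$ of length $\tau\le1$. Then, for each $i$,*

$$
\int_J\!\int\langle y\rangle^{-5/2}|\nabla u_i|\,dy\,ds\le C\tau^{1/16},\qquad\int_J\!\int\langle y\rangle^{-5/2}u_i|\nabla\psi|\,dy\,ds\le C\delta\,\tau^{1/16}. \tag{2.3}
$$

Nothing is assumed about the entropy or the electric energy at the left endpoint of $J$. For the proof we use a weight which decays slightly faster than the one in $m$. Let

$$
w=\langle y\rangle^{-7/4},\qquad Y(s)=1+\int w\Big(\sum_i\frac{|\nabla u_i|^2}{1+u_i}+\mu q^2\Big)dy,
$$

$$
v_i=\sqrt{1+u_i}-1,\qquad V_i=\sqrt w\,v_i.
$$

**Lemma 2.2.** *At any time when $m\le1$, we have*

$$
\|V_i\|_{L^2}\le1,\qquad\|V_i\|_{H^1}^2\le CY, \tag{2.4}
$$

$$
\int\langle y\rangle^{-a}u^k\le CY^{3(k-1)/2}\qquad\text{if }1<k<3\text{ and }a\ge\tfrac32+\tfrac{15}8(k-1), \tag{2.5}
$$

$$
\|\sqrt w\,\nabla\psi\|_{L^6}\le C\delta\,Y^{1/2}. \tag{2.6}
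$$

*Proof.* We have $v_i^2\le u_i$, $|\nabla v_i|^2=|\nabla u_i|^2/(4(1+u_i))$ and $|\nabla\sqrt w|\le C\sqrt w$. These give (2.4).

Next, $u_i=v_i^2+2v_i\le2v_i^2+1$ and $w\in L^3(\mathbb R^3)$. So (2.4) and the Sobolev inequality (A1) give $\|wu\|_{L^3}\le CY$. For $a$ and $k$ as in (2.5),

$$
\langle y\rangle^{-a}u^k\le\big(\langle y\rangle^{-3/2}u\big)^{(3-k)/2}\big((wu)^3\big)^{(k-1)/2}.
$$

Hölder's inequality now gives (2.5).

To prove (2.6), split the integral in (2.2) into two parts.

If $|y-y'|\ge\langle y\rangle/2$, then $\langle y'\rangle\le3|y-y'|$. This part of the integral is therefore at most $C\int\langle y'\rangle^{-2}u\le C$.

If $|y-y'|<\langle y\rangle/2$, then $w(y)\le Cw(y')$. Hence

$$
\sqrt{w(y)}\,|\nabla\psi(y)|\le C\delta\sqrt{w(y)}+C\mu\int\frac{\sqrt{w(y')}\,|q(y')|}{|y-y'|^2}\,dy'.
$$

The first term has $L^6$ norm at most $C\delta$. By the Hardy–Littlewood–Sobolev inequality, the second has $L^6$ norm at most $C\mu\|\sqrt w\,q\|_{L^2}\le C\mu^{1/2}Y^{1/2}$. ∎

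**Lemma 2.3.** *Let $h(\sigma)=(1+\sigma)\log(1+\sigma)-\sigma$ and $H(s)=\sum_iD_i^{-1}\int w\,h(u_i)$. At any time when $m\le1$,*

$$
H'+\tfrac14Y\le C\qquad\text{and}\qquad0\le H\le CY^{1/10}. \tag{2.7}
$$

*Proof.* Put $\ell_i=\log(1+u_i)$ and $g_i=u_i-\ell_i$. Then $u_i\nabla\ell_i=\nabla g_i$ and $u_i\ell_i-g_i=h(u_i)$. We use the elementary inequalities

$$
\ell_i^2\le u_i,\qquad0\le g_i\le Cv_i^2,\qquad h(u_i)+(1+u_i)\ell_i^2\le Cu_i^{16/15}.
$$

By (2.5) with $k=16/15$ and $a=7/4$,

$$
\int w\,u^{16/15}\le CY^{1/10}. \tag{2.8}
$$

This proves the bound on $H$.

Multiply (2.1) by $w\ell_i/D_i$ and use the zero flux condition. Summing over $i$ gives

$$
H'=-\sum_i\int(\nabla u_i+z_iu_i\nabla\psi)\cdot(w\nabla\ell_i+\ell_i\nabla w).
$$

By the Poisson equation,

$$
-\int w\nabla g_i\cdot\nabla\psi=-\mu\int wg_iq+\int g_i\nabla w\cdot\nabla\psi-\int_{\partial\Omega_r}wg_i\,\partial_\nu\psi.
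$$

Since $\sum_iz_ig_i=q-\sum_iz_i\ell_i$, we obtain

$$
H'+Y-1=I_1+I_2+I_3+I_4, \tag{2.9}
$$

where

$$
I_1=\mu\int wq\sum_iz_i\ell_i,\qquad I_2=-\sum_i\int\ell_i\nabla u_i\cdot\nabla w,
$$

$$
I_3=-\sum_iz_i\int h(u_i)\nabla w\cdot\nabla\psi,\qquad I_4=-\sum_iz_i\int_{\partial\Omega_r}wg_i\,\partial_\nu\psi.
$$

By Young's inequality, $|\nabla w|\le Cw$ and (2.8),

$$
I_1+I_2\le\tfrac12(Y-1)+C\sum_i\int w(1+u_i)\ell_i^2\le\tfrac12Y+CY^{1/10}.
$$

For $I_3$, note that $|\nabla w|\le C\langle y\rangle^{-15/8}\sqrt w$. Apply (2.5) with $k=32/25$ and $a=9/4\ge81/40$. Together with (2.6), this gives

$$
|I_3|\le C\big\|\langle y\rangle^{-15/8}u^{16/15}\big\|_{L^{6/5}}\|\sqrt w\,\nabla\psi\|_{L^6}\le CY^{7/20}\,Y^{1/2}.
$$

For $I_4$, apply the trace inequality (A1) to $V_i^{8/3}$. Using $\|V_i\|_{L^{10/3}}\le\|V_i\|_{L^2}^{2/5}\|V_i\|_{L^6}^{3/5}$ and (2.4), we find

$$
\int_{\partial\Omega_r}V_i^{8/3}\le C\|V_i\|_{L^{10/3}}^{5/3}\|V_i\|_{H^1}\le CY.
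$$

Hence, by (2.2),

$$
|I_4|\le C\delta\sum_i\|V_i^2\|_{L^{4/3}(\partial\Omega_r)}\le CY^{3/4}.
$$

As $Y\ge1$, (2.9) becomes $H'+\frac12Y\le CY^{17/20}$. Young's inequality gives (2.7). ∎

**Remark 2.4.** The repulsion between like charges enters in (2.9), where it puts $\mu\int wq^2$ on the left side. The diffusivities appear only as the weights in $H$, so no relation among them is needed.

### 2.1. Proof of Theorem 2.1

Translate time so that $J=[0,\tau]$. Let $X=\int_0^\tau s^{1/4}Y\,ds$, which is finite because the solution is smooth.

Multiply the first inequality in (2.7) by $s^{1/4}$ and integrate by parts. The boundary term vanishes at $s=0$ and has a favorable sign at $s=\tau$. Thus

$$
X\le C+C\int_0^\tau s^{-3/4}Y^{1/10}ds\le C+CX^{1/10}\Big(\int_0^1s^{-31/36}ds\Big)^{9/10}.
$$

Therefore $X\le C$, and Hölder's inequality gives

$$
\int_0^\tau Y^{3/4}ds\le X^{3/4}\Big(\int_0^\tau s^{-3/4}ds\Big)^{1/4}\le C\tau^{1/16}. \tag{2.10}
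$$

Since $\langle y\rangle^{-13/4}\in L^1(\mathbb R^3)$, the Cauchy–Schwarz inequality gives

$$
\int\langle y\rangle^{-5/2}|\nabla u_i|\le Y^{1/2}\Big(\int\langle y\rangle^{-13/4}(1+u_i)\Big)^{1/2}\le CY^{1/2}.
$$

By (2.6), and by (2.5) with $k=6/5$ and $a=39/20\ge15/8$,

$$
\int\langle y\rangle^{-5/2}u_i|\nabla\psi|\le\big\|\langle y\rangle^{-13/8}u\big\|_{L^{6/5}}\|\sqrt w\,\nabla\psi\|_{L^6}\le C\delta\,Y^{3/4}.
$$

Integrating these two bounds in time and using (2.10) proves (2.3). ∎

## 3. Small mass: Proof of Theorem 1.1

We first propagate smallness in time.

**Lemma 3.1.** *There is $\kappa\in(0,\frac12]$ such that, if $r\le\Lambda^{-2}$ and $\Theta(x_0,t_0,r)\le\frac14$, then*

$$
\Theta(x_0,t,r)\le2\,\Theta(x_0,t_0,r)\qquad\text{for }t\in[0,T),\quad|t-t_0|\le\kappa r^2.
$$

*Proof.* Let $I$ be a compact subinterval of this time range which contains $t_0$ and on which $\Theta(x_0,\cdot,r)\le1$. Rescale as in Section 2 with $\mu=\max_I\Theta(x_0,\cdot,r)$. Then $m\le1$ on the rescaled interval, whose length is at most $2\kappa$. By (2.1),

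$$
|m'(s)|\le C\sum_i\int\langle y\rangle^{-5/2}\big(|\nabla u_i|+u_i|\nabla\psi|\big)\,dy.
$$

Theorem 2.1 shows that the oscillation of $m$ is at most $C(2\kappa)^{1/16}$. Fix $\kappa$ so that this is at most $\frac12$. Then $\mu\le\Theta(x_0,t_0,r)+\mu/2$, so

$$
\mu\le2\,\Theta(x_0,t_0,r)\le\tfrac12.
$$

By continuity, $\Theta(x_0,\cdot,r)$ never reaches $1$ in the whole time range. Hence this bound holds throughout that range. ∎

The backward half of Lemma 3.1 allows us to pass to a smaller scale without changing the time.

**Lemma 3.2.** *There are $\theta,\delta_0\in(0,\frac12]$ such that, if $r\le\delta_0^2\Lambda^{-2}$, $\kappa r^2\le t_0<T$ and $\Theta(x_0,t_0,r)\le\delta_0^2$, then*

$$
\Theta(x_0,t_0,\theta r)\le\tfrac12\,\Theta(x_0,t_0,r). \tag{3.1}
$$

*Consequently, under the same hypotheses,*

$$
\Theta(x_0,t_0,\lambda)\le\theta^{-1}\,\Theta(x_0,t_0,r)\qquad\text{for all }0<\lambda\le r. \tag{3.2}
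$$

*Proof.* Rescale with $\mu=2\Theta(x_0,t_0,r)$. By Lemma 3.1, $m\le1$ on $[-\kappa,0]$. Also $\delta\le3\delta_0$. Let

$$
\zeta(y)=\theta^{1/2}(\theta^2+|y|^2)^{-3/4},\qquad\text{so that}\qquad\Theta(x_0,t_0,\theta r)=\mu\int u(y,0)\zeta(y)\,dy.
$$

For $s\le0$, let $Z_i(\cdot,s)$ be the solution at time $-D_is$ of the Neumann heat equation in $\Omega_r$ with initial value $\zeta$. Testing (2.1) with $Z_i$ gives

$$
\int u_i(0)\,\zeta=\int u_i(-\kappa)Z_i(-\kappa)-z_iD_i\int_{-\kappa}^0\!\int u_i\nabla\psi\cdot\nabla Z_i. \tag{3.3}
$$

Since $\zeta\le\theta^{1/2}|y|^{-3/2}$, the Gaussian bound (A3) yields

$$
Z_i(y,-\kappa)\le C\theta^{1/2}\langle y\rangle^{-3/2},
$$

with $C$ independent of $\theta$.

The Neumann heat kernel $p$ has integral one in $y'$. Therefore

$$
\nabla Z_i(y,s)=\int\nabla_yp(y,y',-D_is)\,\big(\zeta(y')-\zeta(y)\big)\,dy'.
$$

By the mean value theorem,

$$
|\zeta(y')-\zeta(y)|\le C_\theta\,|y-y'|\,\langle y-y'\rangle^{5/2}\langle y\rangle^{-5/2}.
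$$

So the gradient bound in (A3) gives $|\nabla Z_i(y,s)|\le C_\theta\langle y\rangle^{-5/2}$ for $-\kappa\le s<0$.

Inserting these bounds in (3.3) and using Theorem 2.1, we obtain

$$
\int u(0)\,\zeta\le C\theta^{1/2}+C_\theta\,\delta_0.
$$

Choose first $\theta$ and then $\delta_0$ so that the right side is at most $\frac14$. This proves (3.1).

The hypotheses persist when $r$ is replaced by $\theta r$, so (3.1) can be iterated. If $\theta^{k+1}r<\lambda\le\theta^kr$, then (1.4) gives $\Theta(x_0,t_0,\lambda)\le\theta^{-1}\Theta(x_0,t_0,\theta^kr)$. This proves (3.2). ∎

**Proof of Theorem 1.1.** Write $\Theta_0=\Theta(x_0,t_0,r)$ and

$$
I=[t_0-\kappa r^2,\,t_0+\kappa r^2]\cap[0,T).
$$

We require $\Theta_*\le\theta\delta_0^2/6$. Every $t\in I$ satisfies $t\ge\kappa r^2$. For $x\in B_r(x_0)$ we have

$$
r^2+|x'-x_0|^2\le3(r^2+|x'-x|^2).
$$

Hence Lemma 3.1 gives $\Theta(x,t,r)\le6\Theta_0$ for $x\in B_r(x_0)$ and $t\in I$. By (3.2),

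$$
\Theta(x,t,\lambda)\le6\theta^{-1}\Theta_0\le1\qquad\text{for }x\in B_r(x_0),\quad t\in I,\quad0<\lambda\le r. \tag{3.4}
$$

**Claim 1.** *There is a constant $C_1$ with the following property. Suppose that $x_*\in B_r(x_0)$, $\lambda\le r$, $[t_*-\lambda^2,t_*]\subset I$, and*

$$
c\le4\lambda^{-2}\quad\text{on }B_{2\lambda}(x_*)\times[t_*-\lambda^2,t_*].
$$

*Then $c(x_*,t_*)\le C_1\Theta_0\lambda^{-2}$.*

*Proof of Claim 1.* Apply (1.8) at a point of $B_\lambda(x_*)\times[t_*-\lambda^2,t_*]$. The integral over $B_{2\lambda}(x_*)$ is at most $C/\lambda$ by the assumed bound. The remaining integral is at most $C\lambda^{-1}\Theta(x_*,t,\lambda)\le C/\lambda$. Also $\Lambda\le1/\lambda$.

Thus $|\nabla\phi|\le C/\lambda$ on this cylinder. The linear estimate (A4) and (3.4) now give

$$
c(x_*,t_*)\le C\lambda^{-5}\int_{t_*-\lambda^2}^{t_*}\int_{B_\lambda(x_*)}c\le C\lambda^{-2}\sup_{t\in I}\Theta(x_*,t,\lambda)\le C_1\Theta_0\lambda^{-2}.\qquad∎
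$$

We now also require $\Theta_*<1/C_1$. On $B_r(x_0)\times I$, put

$$
d(x,t)=\min\Big\{r-|x-x_0|,\ \big(t-t_0+\kappa r^2\big)^{1/2}\Big\}.
$$

**Claim 2.** *$d^2c\le16$ on $B_r(x_0)\times I$.*

*Proof of Claim 2.* Fix $t_1\in I$. Let $(x_*,t_*)$ maximize $d^2c$ on the compact set $B_r(x_0)\times[t_0-\kappa r^2,t_1]$, and suppose that the maximum exceeds $16$. Then

$$
\lambda:=c(x_*,t_*)^{-1/2}<d(x_*,t_*)/4.
$$

On $B_{2\lambda}(x_*)\times[t_*-\lambda^2,t_*]$ we have $d\ge d(x_*,t_*)/2$. By maximality, $c\le4\lambda^{-2}$ there. Claim 1 then gives $1\le C_1\Theta_0$, a contradiction. ∎

Finally, let $(x,t)$ be as in (1.5), and put $\lambda=\sqrt\kappa\,r/8$. Then $d(x,t)\ge4\lambda$, so $d\ge2\lambda$ on $B_{2\lambda}(x)\times[t-\lambda^2,t]$. By Claim 2, $c\le4\lambda^{-2}$ on this cylinder. Claim 1 gives (1.5). ∎

## 4. Singular points: Proof of Theorems 1.2 and 1.3

We need two integral identities and inequalities for the kernel in (1.4).

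**Lemma 4.1.** *For measurable $f\ge0$, let*

$$
\Theta_f(r)=r^{1/2}\int_\Omega f(x)\,(r^2+|x-x_0|^2)^{-3/4}\,dx.
$$

*There are absolute constants $C_2,C_3$ such that*

$$
\int_0^\infty\Theta_f(r)\,\frac{dr}r=C_2\int_\Omega\frac{f(x)}{|x-x_0|}\,dx,\qquad\int_0^\infty\Theta_f(r)^{3/2}\,\frac{dr}r\le C_3\int_\Omega f^{3/2}dx. \tag{4.1}
$$

*Proof.* Write $\xi=|x-x_0|$ and $K_r=r^{1/2}(r^2+\xi^2)^{-3/4}$. By scaling, $\int_0^\infty K_r\,dr/r=C_2/\xi$, which gives the first formula.

Also by scaling, $\int_{\mathbb R^3}K_r\,\xi^{-2}dx$ is a finite constant independent of $r$. Hölder's inequality therefore gives

$$
\Theta_f(r)^{3/2}\le C\int_\Omega f^{3/2}K_r\,\xi\,dx.
$$

Integrating this against $dr/r$ proves the second formula. ∎

### 4.1. Proof of Theorem 1.2

For $\zeta\in C^1(\overline\Omega)$, the Cauchy–Schwarz inequality gives

$$
\Big|\frac d{dt}\int_\Omega c_i\zeta\Big|\le C\|\nabla\zeta\|_{L^\infty}(m_i\mathcal D)^{1/2}.
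$$

The right side is integrable on $(0,T)$ by (1.7), so $\int_\Omega c_i\zeta$ converges as $t\uparrow T$. The bound on $\int c_i|\log c_i|$ makes the family $c_i(t)$ uniformly integrable. Hence $c(t)$ converges weakly in $L^1$ to a limit $c^T$, and $\Theta(x_0,t,r)\to\Theta(x_0,T,r)$.

Suppose that $x_0$ is singular. Then

$$
\Theta(x_0,t,r)>\Theta_*\qquad\text{whenever }r\le r_1,\quad T/2\le t<T,\quad T-t\le\kappa r^2/2. \tag{4.2}
$$

Indeed, otherwise Theorem 1.1 would bound $c$ on $B_{r/2}(x_0)\times[t,T)$. Letting $t\uparrow T$ in (4.2) shows that 1 implies 2. Clearly 2 implies 3.

If $x_0$ is not singular, then $c^T$ is bounded near $x_0$ and integrable on $\Omega$. So $\Theta(x_0,T,r)=O(r^{1/2})$ as $r\downarrow0$. Thus 3 implies 1.

It remains to prove (1.6). The first assertion follows from statement 2 and the first formula in (4.1). For the second, fix $R>0$ and put $M=\sum_im_i$. The part of $\Omega$ outside $B_R(x_0)$ contributes at most $Mr^{1/2}R^{-3/2}$ to $\Theta$, at any time. Choose $r_R\in(0,r_1]$ so that

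$$
Mr_R^{1/2}R^{-3/2}\le\Theta_*/2. \tag{4.3}
$$

Then $f=c^T\mathbf 1_{B_R(x_0)}$ satisfies $\Theta_f(r)\ge\Theta_*/2$ for all $r\le r_R$. By the second formula in (4.1), $f\notin L^{3/2}$. ∎

### 4.2. Proof of Theorem 1.3

(i) Fix $x_0$ and $t$, and put

$$
\bar r=\min\{r_0,\sqrt t\},\qquad L=1+C_3\Theta_*^{-3/2}\int_\Omega c(t)^{3/2}.
$$

By (4.1), the inequality $\Theta(x_0,t,r)>\Theta_*$ cannot hold for all $r\in[\bar re^{-L},\bar r]$. Applying Theorem 1.1 at a radius where it fails gives $c(x_0,t)\le C\bar r^{-2}e^{2L}$. This proves (i).

(ii) Let $t$ be close to $T$, and put $f=c(t)\mathbf 1_{B_R(x_0)}$. By (4.2) and (4.3),

$$
\Theta_f(r)\ge\Theta_*/2\qquad\text{for }\ \big(2(T-t)/\kappa\big)^{1/2}\le r\le r_R.
$$

Hence (4.1) gives

$$
C_3\int_{B_R(x_0)}c(t)^{3/2}\ge\frac12\Big(\frac{\Theta_*}2\Big)^{3/2}\log\frac{\kappa\,r_R^2}{2(T-t)}.
$$

This proves (ii).

(iii) By (i), $c$ is uniformly bounded, so the solution is global. By (1.8), $\nabla\phi$ is uniformly bounded too. Hence (A4) shows that $\{c_i(t):t\ge1\}$ is precompact in $C(\overline\Omega)$. Uniform convergence of the $c_i$ implies $C^1$ convergence of the potentials.

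By (1.7), there are times $t_n\to\infty$ with $\mathcal D(t_n)\to0$. Since

$$
\mathcal D=4\sum_iD_i\int_\Omega e^{-z_i\phi}\,\big|\nabla\sqrt{c_ie^{z_i\phi}}\big|^2,
$$

a subsequence of the solution at these times converges uniformly to a state in which each $c_ie^{z_i\phi}$ is constant. This state has masses $m_i$, so it solves (1.3).

The functional $F$ is strictly convex in $(c_1,\dots,c_N)$, and its first variations are constant at this state. The state is therefore the unique minimizer of $F$ with the given masses. As $F$ decreases along the solution, every limit point as $t\to\infty$ has the minimal value of $F$. So every limit point equals this state. ∎

## 5. Conclusion

For arbitrary mixtures in three dimensions, regularity near a point is decided by the distribution of mass at a single time. A singularity, in the bulk or at the wall, must keep a definite scale invariant amount of ions at every small scale up to the blow-up time. It then leaves a final profile outside $L^{3/2}$, with infinite Newtonian potential at the singular point.

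Two questions remain. The first is whether singularities occur at all. By Theorem 1.2, to exclude them it would suffice to prove that the final concentration always has a finite Newtonian potential. The second concerns the bare electrode $\eta=0$, where the term $I_4$ in (2.9) is no longer of lower order. Global regularity is open in that case even for two species [13].

## Appendix

We list the classical linear estimates used above. Here $\Omega_r=(\Omega-x_0)/r$ with $0<r\le1$, and the constants do not depend on $x_0$ or $r$.

**(A1)** The Sobolev and trace inequalities on $\Omega$ give, after scaling,

$$
\|f\|_{L^6(\Omega_r)}\le C\|f\|_{H^1(\Omega_r)},\qquad\int_{\partial\Omega_r}|f|\le C\int_{\Omega_r}(|\nabla f|+|f|).
$$

**(A2)** The Green function of $-\Delta$ in $\Omega$ with the condition $\phi+\eta\partial_\nu\phi=0$ satisfies

$$
|\nabla_xG(x,x')|\le C|x-x'|^{-2}.
$$

This follows by integrating in time the Gaussian gradient bound for the Robin heat kernel [7], which decays exponentially for large time.

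**(A3)** For $0<s\le\max_iD_i$, the Neumann heat kernel of $\Omega_r$ satisfies

$$
p(y,y',s)+\sqrt s\,|\nabla_yp(y,y',s)|\le Cs^{-3/2}e^{-|y-y'|^2/(Cs)}.
$$

This is the estimate of [7] on $\Omega$, rescaled.

**(A4)** Let $0<\lambda\le1$. Suppose that $f\ge0$ solves $\partial_tf=D\,\mathrm{div}(\nabla f+f\mathbf b)$ in $B_\lambda(x)\times[t-\lambda^2,t]$, with zero flux on $\partial\Omega$ and $|\mathbf b|\le A/\lambda$. Then

$$
f(x,t)\le C(A,D,\Omega)\,\lambda^{-5}\int_{t-\lambda^2}^t\int_{B_\lambda(x)}f.
$$

Moreover, bounded solutions are Hölder continuous up to the boundary, with uniform estimates on smaller cylinders. These are the De Giorgi–Nash–Moser estimates for the conormal problem; see [11, Chapter III] and [14, Chapter VI].
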